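\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Dense perfect difference sets]{A greedy construction of dense
perfect difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{perfect difference set} of positive integers, each nonzero
integer occurs exactly once as a difference. Cilleruelo and Nathanson
showed that for every Sidon set $\B$ and every function
$\omega(x)\to\infty$ some perfect difference set $\A$ satisfies
\[
A(x)\ge B(x/3)-\omega(x).
\]
We give a short proof by a greedy construction in which no element is
ever deleted. The same proof gives the sharper estimate
$|A(x)-B(x/2)|\le\omega(x)$ of Chen and Fang.
\end{abstract}

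\maketitle

\section{Introduction}

Write $\N=\{1,2,\dots\}$. For $\A\subseteq\N$, let $A(x)=|\A\cap[1,x]|$
be its \emph{counting function}, and put
\[
\A-\A=\{a-a':a,a'\in\A\},\qquad m\ast\A=\{ma:a\in\A\}.
\]
We call $\A$ a \emph{Sidon set} if each positive integer has at most
one representation $a-a'$ with $a,a'\in\A$. Equivalently, $a+b=c+d$
with $a,b,c,d\in\A$ forces $\{a,b\}=\{c,d\}$. A \emph{perfect
difference set} is a Sidon set $\A$ with $\N\subseteq\A-\A$.

Supplying the missing differences one at a time yields a perfect
difference set with $A(x)\gg x^{1/3}$, and Lev~\cite{lev} asked whether
the exponent can be increased. Cilleruelo and
Nathanson~\cite[Theorem~1]{cn} reduced this question to the
corresponding one for Sidon sets. Given a Sidon set $\B$ and a function
$\omega(x)\to\infty$, they found a perfect difference set $\A$ with
\begin{equation}\label{eq:cn}
A(x)\ge B(x/3)-\omega(x)
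\end{equation}
for all large $x$. For positive $\omega$, Chen and Fang~\cite{cf}
strengthened this to
\begin{equation}\label{eq:cf}
|A(x)-B(x/2)|\le\omega(x)\qquad(x\ge1).
\end{equation}
Our aim is a short proof of both results, in the following form.

\begin{theorem}\label{main}
Let $\B\subseteq\N$ be a Sidon set, and let
$\omega:[1,\infty)\to[0,\infty)$ tend to infinity. There is a perfect
difference set $\A\subseteq\N$ such that, for every $x\ge1$, the
symmetric difference of $\A$ and $2\ast\B$ has at most $\omega(x)$
elements in $[1,x]$.
\end{theorem}

The counting function of $2\ast\B$ is $B(x/2)\ge B(x/3)$, so
Theorem~\ref{main} implies \eqref{eq:cf} and~\eqref{eq:cn}. (If
$\omega$ takes negative values, apply the theorem to $\max(\omega,0)$.)

Ruzsa~\cite{ruzsa98} constructed a Sidon set with
$B(x)=x^{\sqrt2-1+o(1)}$. With $\omega(x)=\log x$ we recover the answer
to Lev's question given in~\cite{cn}.

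\begin{theorem}\label{dense}
Some perfect difference set $\A\subseteq\N$ has
$A(x)=x^{\sqrt2-1+o(1)}$.
\end{theorem}

The proof of \eqref{eq:cn} in~\cite{cn} works by deletion. It fixes a
lacunary sequence of pairs, thins $3\ast\B$ by four rules that
anticipate every conflict with these pairs, checks the Sidon property
of the resulting set case by case, and estimates the cost of each rule
from the growth of the sequence. Ma and Wu~\cite{mw} recently proved
analogues of \eqref{eq:cf} for other prescribed numbers of
representations, also by deletion. They insert one pair at a time into
the infinite set $2\ast\B$, bound the excess of representations, and
remove that excess while protecting a growing finite subset. We know
the paper~\cite{cf} only through the statement
in~\cite[Theorem~C]{mw}, and so cannot compare our proof with theirs
directly.

Our ingredients come from this earlier work. Lemma~\ref{pair} below is
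the usual step of the greedy algorithm (see~\cite{lev}, and
compare~\cite[Claim~10]{am}). The ideas of dilating $\B$ and of
counting conflicts through the equations $e\pm e'=u\pm u'$ are
from~\cite{cn}. Their use modulo~$2$, with each new pair placed at an
element of $2\ast\B$, appears in~\cite[Lemma~2.1]{mw}. What we change
is the direction of the construction: we grow a \emph{finite} Sidon
set, and admit elements of $2\ast\B$ only when they fit. The Sidon
property then holds automatically, and a difference once represented
stays represented. There are no deletion rules, growth estimates or
protected sets, and a single count, Lemma~\ref{blocked}, gives the
density.

The paper~\cite{cn} contains one more theorem, independent
of~\eqref{eq:cn}, which carries a result of
Kr\"uckeberg~\cite{kruckeberg} over to perfect difference sets. For
completeness, Section~\ref{sec:limsup} gives a condensed version of its
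original proof.

\begin{theorem}\label{upper}
Some perfect difference set $\A\subseteq\N$ has
\[
\limsup_{x\to\infty}\frac{A(x)}{\sqrt x}\ge\frac1{\sqrt2}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of the proof}
Put $\E=2\ast\B$, a Sidon set of even integers. Stage $k$ of the
construction has two steps.
\begin{itemize}
\item If the difference $k$ is missing, add a distant pair $v,v+k$,
each member of which is odd or lies in $\E$.
\item Add elements of a long initial segment of $\E$ until no more can
be added without losing the Sidon property.
\end{itemize}
After $k$ stages there are at most $2k$ odd elements. They keep out at
most $(2k)^2$ elements of the segment, however long it is.

\subsection{Two lemmas}

\begin{lemma}\label{pair}
Let $F\subseteq\N$ be a finite Sidon set, and let
$k\in\N\setminus(F-F)$. Then $F\cup\{v,v+k\}$ is a Sidon set for every
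sufficiently large integer $v$.
\end{lemma}

\begin{proof}
The new positive differences are $k$ and the numbers $v-a$ and $v+k-a$
with $a\in F$. For large $v$ these numbers exceed $k$ and all elements
of $F-F$. They are distinct, since $v-a=v+k-a'$ would give
$k=a'-a\in F-F$.
\end{proof}

\begin{lemma}\label{blocked}
Let $\E$ be a Sidon set of even integers. Let $F$ be a Sidon set with
$m$ odd elements, all of whose even elements lie in $\E$. Then there
are at most $m^2$ elements $e\in\E$ for which $F\cup\{e\}$ is not a
Sidon set.
\end{lemma}

\begin{proof}
Such an $e$ lies outside $F$ and satisfies
\[
e+a=b+c\qquad\text{with } a\in F\cup\{e\}\text{ and } b,c\in F.
\]
The number of odd terms among $a,b,c$ is even, and it is not zero
because $\E$ is a Sidon set. So two of the terms, say $u$ and $u'$, are
odd, and the third, $e'$, lies in $\E$. The equation gives
\[
e+e'=u+u'\qquad\text{or}\qquad |e-e'|=|u-u'|\ne0 .
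\]
Since $\E$ is a Sidon set, in either case the right side determines
$\{e,e'\}$. It therefore determines $e$, the only member of $\{e,e'\}$
outside $F$. There are at most $\binom{m+1}2$ right sides of the first
kind and $\binom m2$ of the second, and
$\binom{m+1}2+\binom m2=m^2$.
\end{proof}

\subsection{The inductive construction}
Choose integers $1=n_0<n_1<n_2<\cdots$ such that
\[
\omega(x)\ge4k^2+2k\qquad\text{for all } x\ge n_k .
\]
Assume for now that $\E$ is infinite. Starting from
$\A_0=\E\cap[1,n_1)$, we define finite Sidon sets
$\A_0\subseteq\A_1\subseteq\cdots$. For $k\ge1$, the set $\A_k$ is
obtained from $\A_{k-1}$ as follows.
\begin{enumerate}
\item[(a)] If $k\notin\A_{k-1}-\A_{k-1}$, use Lemma~\ref{pair} to
adjoin a pair $v,v+k$ with $v\ge n_k$, taking $v\in\E$ if $k$ is odd,
and $v$ odd if $k$ is even.
\item[(b)] Then adjoin elements of $\E\cap[1,n_{k+1})$ one at a time,
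keeping the set Sidon, until no further one can be adjoined.
\end{enumerate}
The set $\A=\bigcup_k\A_k$ is an increasing union of Sidon sets, so it
is a Sidon set. By~(a) it is a perfect difference set.

\subsection{The counting function}
Let $x\ge1$, and take $k\ge0$ with $n_k\le x<n_{k+1}$. By construction,
$\A_k$ has at most $2k$ odd elements, and its even elements lie
in~$\E$. If $e\in\E\setminus\A$ and $e\le x$, then $\A_k\cup\{e\}$ is
not a Sidon set, by~(b); for $k=0$ there is no such $e$.
Lemma~\ref{blocked} therefore gives
\[
|(\E\setminus\A)\cap[1,x]|\le4k^2 .
\]
Elements outside $\E$ enter only in step~(a), and those that enter
after stage $k$ are at least $n_{k+1}>x$. Hence
\[
|(\A\setminus\E)\cap[1,x]|\le2k .
\]
The two bounds add up to $4k^2+2k\le\omega(x)$, as required.

If $\E$ is finite, take $n_1$ so large that $\A_0=\E$, and allow any
sufficiently large $v\ge n_k$ in~(a). Then $\E\setminus\A$ is empty and
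the second bound holds as before. Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{upper}}\label{sec:limsup}

Following~\cite{cn}, we use a theorem of Ruzsa~\cite{ruzsa93}: for
every prime $p$, the interval $[1,p^2]$ contains a Sidon set with $p-1$
elements.

\begin{lemma}\label{block}
Let $L\in\N$, and let $p\ge L$ be prime. Every Sidon set
$F\subseteq[1,L]$ extends to a Sidon set in $[1,2p^2+L]$ with at least
$p-1-L$ elements.
\end{lemma}

\begin{proof}
Ruzsa's set has at most $L$ pairs of elements at distance at most $L$.
Discard one member of each such pair, and translate the rest by $p^2+L$
to obtain a Sidon set $T\subseteq(p^2+L,2p^2+L]$. The sumsets $F+F$,
$F+T$ and $T+T$ lie in the disjoint intervals $[2,2L]$,
$(2L,2p^2+2L]$ and $(2p^2+2L,\infty)$. If $a+t=a'+t'$ with $a,a'\in F$
and $t,t'\in T$, then $|t-t'|<L$, so $t=t'$ and $a=a'$. Thus $F\cup T$
is a Sidon set.
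\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Start from the empty set. At stage $k$, supply the difference $k$ by
Lemma~\ref{pair} if it is missing, and let $L$ be the largest element
of the resulting set. Then apply Lemma~\ref{block} with a prime
$p\ge L+k$ so large that
\[
\frac{p-1-L}{\sqrt{2p^2+L}}\ge\frac1{\sqrt2}-\frac1k .
\]
The union over all stages is a perfect difference set with the required
upper limit.
\end{proof}

\section{Remarks and an open problem}

\subsection{The dilation in Theorem~\ref{main} is needed}
Theorem~\ref{main} becomes false if $2\ast\B$ is replaced by $\B$. To
see this, let $F\subseteq[1,L]$ be a Sidon set, let $u\le L$ be a
positive integer outside $F$, and put $M=5L$. Then
\[
F\cup\{M,\,4M,\,5M-u\}
\]
is a Sidon set. Indeed, each sum of two elements is within $2L$ of
exactly one multiple of $M$. The only coincidence among sums of two of
$0,1,4,5$ is $0+5=1+4$, and $a+(5M-u)\ne M+4M$ for $a\in F$. The new
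triple also creates no difference equal to $1$.

Start from the empty set and run through a list in which every
$u\in\N$ occurs infinitely often. Whenever $u$ is not in the current
set, adjoin such a triple for $u$. The union is a Sidon set $\B$ with
$1\notin\B-\B$. For each $u\notin\B$, the number $T_u(x)$ of triples
for $u$ contained in $[1,x]$ tends to infinity. Choose integers
$x_1<x_2<\cdots$ such that $T_u(x_j)>j$ for all $u\le j$ outside $\B$,
and let $\omega(x)$ be the number of $j$ with $x_j\le x$.

Any perfect difference set $\A\subseteq\N$ represents $1$, so it
contains some $u\notin\B$. Since $u+(5M-u)=M+4M$, it omits a member of
every triple for $u$. These triples are disjoint, and so
$|(\B\setminus\A)\cap[1,x]|\ge T_u(x)>\omega(x)$ for all large $x$.

\subsection{Counting functions}
This example does not exclude a perfect difference set that is as dense
as $\B$ but has few elements in common with it.

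\begin{problem}
Given a Sidon set $\B$ and a function $\omega(x)\to\infty$, is there
always a perfect difference set $\A$ with $A(x)\ge B(x)-\omega(x)$ for
all large $x$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{am}
B.~Alexeev and D.~G. Mixon, \emph{Forbidden Sidon subsets of perfect
difference sets, featuring a human-assisted proof}, arXiv:2510.19804
(2025).

\bibitem{cf}
Y.-G. Chen and J.-H. Fang, \emph{Dense perfect difference sets
constructed from Sidon sets}, Theorem~1.1, as quoted
in~\cite[Theorem~C]{mw}.

\bibitem{cn}
J.~Cilleruelo and M.~B. Nathanson, \emph{Perfect difference sets
constructed from Sidon sets}, Combinatorica \textbf{28} (2008),
401--414; arXiv:math/0609244.

\bibitem{kruckeberg}
F.~Kr\"uckeberg, \emph{$B_2$-Folgen und verwandte Zahlenfolgen},
J. Reine Angew. Math. \textbf{206} (1961), 53--60.

\bibitem{lev}
V.~F. Lev, \emph{Reconstructing integer sets from their representation
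functions}, Electron. J. Combin. \textbf{11} (2004), Research Paper 78.

\bibitem{mw}
W.-X. Ma and B.-L. Wu, \emph{Dense sets with prescribed difference
representation functions}, arXiv:2610.27786 (2026).

\bibitem{ruzsa93}
I.~Z. Ruzsa, \emph{Solving a linear equation in a set of integers I},
Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{ruzsa98}
I.~Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory
\textbf{68} (1998), 63--71.

\end{thebibliography}

\end{document}
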